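\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomially weighted $\ell^p$-homology of groups:\\ comparison via vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engel and L\"oh showed that the polynomially weighted $\ell^p$-homology of a group of polynomial or exponential growth is the same for all $p\in(1,\infty)$. We give a short proof that works for all finitely generated groups and all $p\in(1,\infty]$: unless the group has polynomial growth, this homology is zero in positive degrees.
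\end{abstract}

\tableofcontents

\section{Introduction}

A word metric on a finitely generated group~$G$ assigns a diameter to each simplex~$\sigma$ of the bar complex~$C_*(G;\IC)$. Engel and L\"oh~\cite{EL} measure a chain $c=\sum_\sigma a_\sigma\cdot\sigma$ by
$\|c\|_{n,p}=\bigl(\sum_\sigma|a_\sigma|^p\cdot\diam(\sigma)^n\bigr)^{1/p}$
and complete the bar complex with respect to the family $(\|c\|_{n,p}+\|\partial c\|_{n,p})_{n\in\IN}$. This yields a complex~$C^p_*(G)$ of Fr\'echet spaces, with homology~$H^p_*(G)$. Their main theorem says that $H^p_*(G)\to H^q_*(G)$ is an isomorphism if $1<p<q<\infty$ and $G$ has polynomial or exponential growth. We obtain it as a special case of the following result.

\begin{mainthm}[Theorem~\ref{thm:comparison}, Proposition~\ref{prop:poly}]
For every finitely generated group~$G$ and all $1<p<q\le\infty$, the canonical map $C^p_*(G)\to C^q_*(G)$ is a chain homotopy equivalence, and so induces an isomorphism $H^p_*(G)\cong H^q_*(G)$. More precisely:
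\begin{enumerate}
\item If $G$ has polynomial growth, this map is an isomorphism of complexes, even for $p=1$.
\item Otherwise, both complexes are chain homotopy equivalent to~$\IC$, concentrated in degree~$0$.
\end{enumerate}
All inverses and homotopies can be chosen continuous.
\end{mainthm}

The idea for the second part is to fix a \emph{single} simplex~$\sigma$ of positive degree and to average the cones over~$\sigma$ whose tips lie in a large ball. The $\ell^p$-norm is then divided by a positive power of the volume of the ball, while the weight costs only a power of its radius. Along suitable radii, the averaged cones therefore tend to~$0$ and their boundaries tend to~$\sigma$. This alone forces the completed complex to be acyclic in positive degrees.

The proof in~\cite{EL} uses averaged cones as well, but estimates them on arbitrary chains. To do so it chooses disjoint annuli, controls the overlaps between cones over different simplices, and passes from $q$ to~$p$ by weighted H\"older inequalities. We need none of these steps.

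\paragraph{Relation to the strong Novikov conjecture}
The motivation in~\cite{EL} is a criterion for the strong Novikov conjecture, which requires $H^1_*(G)\to H^p_*(G)$ to be injective for some $p\in(1,\infty)$. Engel and L\"oh show that this fails for the free group of rank~$2$, by a vanishing result in degree~$1$ \cite[Theorem~4.1]{EL}, and they predict that such vanishing is widespread. The Main Theorem confirms their prediction.

\begin{maincor}
For a finitely generated group~$G$ and $p\in(1,\infty]$, the canonical map $H^1_*(G)\to H^p_*(G)$ is injective if and only if $G$ has polynomial growth or $H^1_k(G)=0$ for all $k\ge1$. In both cases it is bijective.
\end{maincor}

\begin{proof}
For polynomial growth, apply the first part of the Main Theorem. Otherwise, the target vanishes in positive degrees by the second part, and in degree~$0$ the map is~$\id_\IC$.
\end{proof}

\paragraph{Questions}
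Besides injectivity, the introduction of~\cite{EL} asks about the following points.
\begin{itemize}
\item \emph{Intermediate growth and $q=\infty$.} The comparison theorem holds in both cases.
\item \emph{The exponent $p=1$.} The corollary describes when the comparison in homology extends to this case.
\item \emph{Non-vanishing.} For $p>1$ and $k\ge1$, the space $H^p_k(G)$ is $H^1_k(G)$ or~$0$, according to whether or not $G$ has polynomial growth. We add nothing to the computation of~$H^1_*(G)$ itself.
\end{itemize}

\paragraph{Related work}
We know of no proof of the comparison theorem other than the original one. Our ingredients have the following sources and relatives, though no external result is needed in the proofs.
\begin{itemize}
\item Averaged cones, and the observation that averaging lowers $\ell^p$-norms, are taken from Engel and L\"oh \cite[Section~3.1]{EL}. For polynomial growth we use their counting argument \cite[Proposition~2.6]{EL}, reduced to the pair of exponents~$(1,\infty)$.
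\item Diffusion of chains goes back to Gromov's work on the $\ell^1$-norm~\cite{Gromov}.
\item Viewing a graph norm completion as the closure of a graph is standard in operator theory. The behaviour of~$\partial$ found here is that of a singular operator; see Hassi, Sebesty\'en, de~Snoo and Szafraniec~\cite{HSSS} for the Hilbert space notion.
\item A related effect is known in $\ell^p$-cohomology: in Cayley graphs of superpolynomial growth, mass can be sent to infinity at finite $\ell^p$-cost for every $p>1$; see Gournay \cite[Section~4.2]{Gournay}.
\end{itemize}

\paragraph{Overview of this article}
In Section~\ref{sec:norms} we recall the definitions and deal with polynomial growth. Section~\ref{sec:comparison} treats all other groups and completes the proof of the Main Theorem. Section~\ref{sec:finite} is a supplement, which recovers the chain-level estimates of~\cite{EL} as well.

\section{Weighted \texorpdfstring{$\ell^p$}{lp}-norms on the bar complex}\label{sec:norms}

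\subsection{Definitions and basic properties}

Throughout, $G$ is a finitely generated group with the left-invariant word metric of a finite generating set, and $\beta(r)$ is the number of elements in the closed ball of radius~$r$ around~$e$. The group has \emph{polynomial growth} if there are $K,D\in\IN$ with $\beta(r)\le K\cdot r^D$ for all integers $r\ge1$. By \emph{superpolynomial growth} we mean only that this fails. We use the conventions $0\in\IN$ and $0^0=1$.

A \emph{$k$-simplex} $[g_0,\dots,g_k]$ is the orbit of a tuple in~$G^{k+1}$ under diagonal left translation. It has a unique representative with $g_0=e$, and its diameter is that of the set $\{g_0,\dots,g_k\}$. The $k$-simplices form a basis of $C_k:=C_k(G;\IC)$, and
\[
\partial[g_0,\dots,g_k]=\sum_{i=0}^k(-1)^i\cdot[g_0,\dots,\widehat{g_i},\dots,g_k].
\]
There is only one $0$-simplex, so $C_0=\IC$ and $\partial\colon C_1\to C_0$ is zero. We put $C_{-1}:=0$.

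\begin{defn}[weighted $\ell^p$-completions {\cite[Definition~2.1]{EL}}]\label{def:completion}
For $c=\sum_\sigma a_\sigma\cdot\sigma\in C_k$, $n\in\IN$ and $p\in[1,\infty)$, put
\[
\|c\|_{n,p}:=\Bigl(\sum_\sigma|a_\sigma|^p\cdot\diam(\sigma)^n\Bigr)^{1/p},
\qquad
\|c\|_{n,\infty}:=\sup_\sigma|a_\sigma|\cdot\diam(\sigma)^n.
\]
For $p\in[1,\infty]$, the space $C^p_k(G)$ is the completion of~$C_k$ with respect to the seminorms $c\mapsto\|c\|_{n,p}+\|\partial c\|_{n,p}$, where $n\in\IN$. With the continuous extension of~$\partial$ these spaces form a chain complex, whose homology is~$H^p_*(G)$.
\end{defn}

We call the topology on~$C_k$ defined by the seminorms $(\|\cdot\|_{n,p})_{n\in\IN}$ alone the \emph{$p$-topology}, and we write $A^p_k$ for the corresponding completion of~$C_k$.

\begin{rem}[canonical maps]\label{rem:canonical}
Let $1\le p<q\le\infty$. The $\ell^q$-norm is at most the $\ell^p$-norm and diameters are integers, so $\|c\|_{n,q}\le\|c\|_{\lceil np\rceil,p}$. Thus the $p$-topology is at least as fine as the $q$-topology, and the identity of~$C_*$ extends to the \emph{canonical map} $C^p_*(G)\to C^q_*(G)$.
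\end{rem}

\begin{rem}[completed chains as pairs]\label{rem:pairs}
The seminorms defining~$C^p_k(G)$ are pulled back from the complete space $A^p_k\times A^p_{k-1}$ along $c\mapsto(c,\partial c)$. Hence
\[
C^p_k(G)=\overline{\{(c,\partial c)\mid c\in C_k\}}\subset A^p_k\times A^p_{k-1}.
\]
The boundary operator sends $(c,\partial c)$ to $(\partial c,0)$. By continuity,
\[
\partial(a,b)=(b,0)\qquad\text{for all }(a,b)\in C^p_k(G).
\]
\end{rem}

\subsection{Groups of polynomial growth}

\begin{prop}\label{prop:poly}
If $G$ has polynomial growth, then the $p$-topologies on~$C_k$ agree for all $p\in[1,\infty]$. Consequently, for $1\le p<q\le\infty$ the canonical map $C^p_*(G)\to C^q_*(G)$ is an isomorphism of complexes of Fr\'echet spaces.
\end{prop}

\begin{proof}
There is one $k$-simplex of diameter~$0$, and there are at most $\beta(r)^k\le K^k\cdot r^{kD}$ of diameter $r\ge1$. Summing by diameter, we find for all $c\in C_k$ and $n\in\IN$ that
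\[
\|c\|_{n,1}\le\|c\|_{0,\infty}+K^k\cdot\Bigl(\sum_{r=1}^\infty r^{-2}\Bigr)\cdot\|c\|_{n+kD+2,\infty}.
\]
So the $\infty$-topology is at least as fine as the $1$-topology. By Remark~\ref{rem:canonical}, all the $p$-topologies agree. As this holds in every degree, the completed complexes agree too.
\end{proof}

\section{Comparison in the range \texorpdfstring{$(1,\infty]$}{(1,infty]}}\label{sec:comparison}

\begin{thm}\label{thm:comparison}
Suppose that $G$ has superpolynomial growth, and let $p\in(1,\infty]$.
\begin{enumerate}
\item The identity of~$C^p_*(G)$ is continuously chain homotopic to the projection~$\pi$ onto $C^p_0(G)=\IC$. In particular, $H^p_k(G)=0$ for all $k\ge1$.
\item For $p<q\le\infty$, the canonical map $C^p_*(G)\to C^q_*(G)$ is a chain homotopy equivalence, with continuous homotopy inverse and continuous homotopies.
\end{enumerate}
\end{thm}

We first deduce the theorem from a statement about one simplex, whose proof follows in Section~\ref{subsec:diffusion}.

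\begin{prop}[small approximate fillings]\label{prop:filling}
Suppose that $G$ has superpolynomial growth, let $p\in(1,\infty]$, and let $\sigma$ be a $k$-simplex with $k\ge1$. Then there is a sequence $(c_j)_{j\in\IN}$ in~$C_{k+1}$ such that $c_j\to0$ and $\partial c_j\to\sigma$ in the $p$-topology.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
\emph{Ad~1.} We write completed chains as pairs (Remark~\ref{rem:pairs}). For $k\ge1$, the set
\[
\{a\in A^p_k\mid(0,a)\in C^p_{k+1}(G)\}
\]
is a closed linear subspace of~$A^p_k$. It contains every $k$-simplex~$\sigma$, because $(c_j,\partial c_j)\to(0,\sigma)$ by Proposition~\ref{prop:filling}. It is therefore all of~$A^p_k$, and
\[
h\colon C^p_k(G)\longrightarrow C^p_{k+1}(G),\qquad(a,b)\longmapsto(0,a)
\]
is a well-defined continuous linear map. In degree~$0$ we put $h:=0$. For $k\ge1$ and $(a,b)\in C^p_k(G)$, we obtain
\[
(\partial h+h\partial)(a,b)=\partial(0,a)+h(b,0)=(a,0)+(0,b)=(a,b).
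\]
For $k=1$ this uses $b=0$, which holds because $\partial$ vanishes on~$C_1$. In degree~$0$ we have $\partial h+h\partial=0$. Thus $\partial h+h\partial=\id-\pi$.

\emph{Ad~2.} Consider the map $C^q_*(G)\to C^p_*(G)$ that is $\id_\IC$ in degree~$0$ and zero in all other degrees. It is a continuous chain map. Its two composites with the canonical map are the projections~$\pi$ of the two complexes, so the first part, applied to $p$ and to~$q$, gives the claim.
\end{proof}

\subsection{Diffusion of a single simplex}\label{subsec:diffusion}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
By Remark~\ref{rem:canonical}, we may assume $p<\infty$. Since $G$ does not have polynomial growth, for each $j\in\IN$ there is a ball~$Z_j$ around~$e$, of some radius $r_j\ge1$, with
\[
|Z_j|\ge(1+r_j)^j.
\]
For a non-empty tuple $x=(x_0,\dots,x_l)$ of elements of~$G$, put
\[
\cone_j(x):=\frac1{|Z_j|}\cdot\sum_{z\in Z_j}[z,x_0,\dots,x_l]\in C_{l+1}.
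\]
The simplices in this sum are pairwise distinct, because a left translation that fixes~$x_0$ is trivial. Their diameters are at most $L\cdot(1+r_j)$, where $L:=1+\diam\{e,x_0,\dots,x_l\}$. For fixed $n\in\IN$ and all $j\ge n/(p-1)$, this gives
\[
\|\cone_j(x)\|_{n,p}^p
\le|Z_j|^{1-p}\cdot L^n\cdot(1+r_j)^n
\le L^n\cdot(1+r_j)^{n-j(p-1)}
\le L^n\cdot2^{\,n-j(p-1)}.
\]
Hence $\cone_j(x)\to0$ in the $p$-topology, for every non-empty tuple~$x$.

Now fix a representative $(g_0,\dots,g_k)$ of~$\sigma$ and let $c_j:=\cone_j(g_0,\dots,g_k)$. Then $c_j\to0$, and
\[
\partial c_j=\sigma-\sum_{i=0}^k(-1)^i\cdot\cone_j(g_0,\dots,\widehat{g_i},\dots,g_k).
\]
The tuples on the right are non-empty because $k\ge1$. Therefore $\partial c_j\to\sigma$.
\end{proof}

The Main Theorem is now proved.

\begin{rem}
Proposition~\ref{prop:filling} shows that $\partial\colon C_{k+1}\to C_k$ is not closable for the $p$-topologies. So, under its hypotheses, an element $(a,b)$ of the completion~$C^p_{k+1}(G)$ defined in~\cite{EL} is not determined by the infinite chain~$a$. This is why we keep both coordinates.
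\end{rem}

\section{Homotopies on finite chains}\label{sec:finite}

Engel and L\"oh derive their theorem from operators on the uncompleted bar complex \cite[Proposition~3.2]{EL}. We did not need such operators, but they too follow from Proposition~\ref{prop:filling}, with no reference to completions.

\begin{prop}
Suppose that $G$ has superpolynomial growth, and let $p\in(1,\infty]$. There are a linear map $B\colon C_*\to C_{*+1}$ and constants~$K_n$ such that the chain map $E:=\id-\partial B-B\partial$ and the homotopy~$B$ satisfy
\begin{align*}
\|Ec\|_{n,p}&\le K_n\cdot\bigl(\|c\|_{n,q}+\|\partial c\|_{n,q}\bigr),
&\|\partial Ec\|_{n,p}&\le K_n\cdot\|\partial c\|_{n,q},\\
\|Bc\|_{n,p}&\le K_n\cdot\|c\|_{n,q},
&\|\partial Bc\|_{n,p}&\le(1+K_n)\cdot\|c\|_{n,p}
\end{align*}
for all $k,n\in\IN$, all $c\in C_k$ and all $q\in[1,\infty]$.
\end{prop}

\begin{proof}
Let $B$ vanish on the simplices of diameter~$0$, of which there is one in each degree. Enumerate the remaining simplices, of all degrees, as $\sigma_1,\sigma_2,\dots$; each has positive degree. By Proposition~\ref{prop:filling}, we can choose $B\sigma_i$ such that
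\[
\varepsilon_{i,n}:=\|B\sigma_i\|_{n,p}+\|\sigma_i-\partial B\sigma_i\|_{n,p}\le2^{-i}
\qquad\text{for all }n\le i.
\]
Then $K_n:=1+\sum_i\varepsilon_{i,n}$ is finite for every~$n$. The coefficient of each~$\sigma_i$ in a chain $c\in C_k$ has modulus at most~$\|c\|_{n,q}$, and the summand of~$c$ of diameter~$0$ has $\|\cdot\|_{n,p}$-seminorm at most~$\|c\|_{n,q}$. The triangle inequality thus yields
\[
\|Bc\|_{n,p}+\|c-\partial Bc\|_{n,p}\le K_n\cdot\|c\|_{n,q}.
\]
This contains the bound for~$Bc$, and taking $q=p$ gives the bound for~$\partial Bc$. The other two follow from $Ec=(c-\partial Bc)-B\partial c$ and $\partial Ec=\partial c-\partial B\partial c$.
\end{proof}

\end{document}
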